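\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Anomaly cancellation on toric manifolds]{Anomaly cancellation for chiral algebras on toric manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\beta\gamma$ systems on the affine patches of a smooth variety glue to a sheaf of chiral differential operators only when an anomaly, the second Chern character, vanishes. Sakurai computed this anomaly for $\CP^2$ blown up at no more than three points, and found that it cancels only for the one point blowup.

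In this paper we solve the cancellation equation in every dimension. A smooth complete toric variety, projective or not, is anomaly-free if and only if it is a $\CP^1$-bundle $\PP(\OO\oplus L)$ over a smooth complete toric variety $Y$ with $2\ch_2(Y)+c_1(L)^2=0$. Its fan is then a flag complex. The anomaly-free toric Fano manifolds are exactly the products of copies of $\CP^1$ and of the one point blowup of $\CP^2$.

It follows that every string toric manifold is a string boundary and so has vanishing Witten genus. This removes the Fano hypothesis from a vanishing theorem of Wiemeler. We also list the anomaly-free toric threefolds, and show that every complete toric variety, after blowups, is the base of an anomaly-free $(\CP^1)^k$-bundle.
\end{abstract}
\maketitle

\noindent\textbf{AMS Mathematics Subject Classification Numbers:} 14M25, 14J45, 17B69, 57R20, 58J26, 81T50.

\tableofcontents

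\section{Introduction}

The chiral algebras of Beilinson and Drinfeld \cite{BD} and the sheaves of vertex algebras of Malikov, Schechtman and Vaintrob \cite{MSV} describe holomorphic field theories with a curved target space $X$. In the purely bosonic theory one places a free $\beta\gamma$ system on each coordinate patch of $X$ and lifts the coordinate changes to the fields. The lifts can fail to agree on triple overlaps. Gorbounov, Malikov and Schechtman \cite{GMS} identified this failure with the second Chern character of $X$. Witten \cite{Witten} and Nekrasov \cite{N} interpreted it as the first Pontryagin anomaly of the sigma model. We call $X$ \emph{anomaly-free} if it carries a global sheaf of chiral differential operators. The other anomaly, which involves $c_1(X)$ and the curvature of the world-sheet, is not considered here.

Sakurai \cite{Sakurai} evaluated Nekrasov's anomaly $2$-form on the blowups of $\CP^2$ at $k=0,1,2,3$ torus-fixed points. The total anomaly is $3(k-1)$ up to sign, so it cancels only on the Hirzebruch surface $\FF_1$. The theorem of \cite{GMS} identifies the anomaly of any given target, but it does not say which targets are anomaly-free. For toric manifolds of higher dimension, the following results bear on that question.

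\begin{itemize}
\item Sato \cite{Sato} classified the toric Fano manifolds with nef $\ch_2$ when the Picard number is $2$ or the dimension is at most $4$; see also Nobili \cite{Nobili}.
\item Shen \cite{Shen} studied quasitoric manifolds that are \emph{string}, that is, spin with $p_1/2=0$. He showed that the orbit polytope has no triangular $2$-face, and that over a cube one obtains only Bott manifolds. He also treated low dimensions and $n$-polytopes with at most $2n+2$ facets.
\item Wiemeler \cite{Wiemeler} proved that $(\CP^1)^n$ is the only string toric Fano manifold of dimension $n$, which confirms the conjecture of Stolz \cite{Stolz} on the Witten genus in that case. He also proved that the Witten genus vanishes for string torus manifolds with an invariant metric of non-negative sectional curvature. Its vanishing for all string quasitoric manifolds is recorded in \cite{Wiemeler} as a consequence of conjectures, among them one of Liu.
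\end{itemize}

In this paper we determine the structure of all anomaly-free smooth complete toric varieties. There is no assumption on the dimension, the Picard number or the first Chern class, and projectivity is not required. In section 2 we compute the anomaly $2$-form for an arbitrary smooth fan and reduce its cancellation to linear equations. In section 3 we recover the case of surfaces. In section 4 we turn a solution of the linear equations into a quadratic form and use it to prove the theorems stated below. Section 5 contains the conclusion, and the appendix recalls a subdivision lemma.

\subsection{Definition of toric manifolds and the second Chern character from the fan}

We work over $\CC$, and refer to \cite{CLS} for toric geometry. Let $N\cong\ZZ^n$ be a lattice with dual $M$, and let $\Sigma$ be a smooth fan in $N_\RR$ with toric variety $X$. Write $v_i$ $(i\in V)$ for the primitive generators of the rays and $D_i$ for the invariant divisors. A subset of $V$ is a \emph{face} if the corresponding $v_i$ generate a cone of $\Sigma$; we identify cones with faces. Two distinct elements of $V$ form an \emph{edge}, and are \emph{adjacent}, if they form a face. Otherwise they form a \emph{non-edge}. The fan is \emph{flag} if every set of pairwise adjacent elements is a face.

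A \emph{toric manifold} is a smooth complete toric variety. Its integral cohomology is torsion-free and lies in even degrees. It is generated by the $D_i$, subject to the relations $\prod_{i\in I}D_i=0$ for non-faces $I$ and $\sum_i\langle u,v_i\rangle D_i=0$ for $u\in M$. Moreover
\begin{equation}\label{ch2}
2\ch_2(X)=c_1(X)^2-2c_2(X)=p_1(X)=\sum_{i\in V}D_i^2 .
\end{equation}
See \cite[\S\S12.3, 12.4, 13.1]{CLS}. The main result is the following.

\begin{theorem}\label{main}
For a toric manifold $X$ of dimension $n\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is anomaly-free.
\item[(b)] $\ch_2(X)=0$.
\item[(c)] $X\cong\PP(\OO_Y\oplus L)$, where $Y$ is a toric manifold of dimension $n-1$ and $L$ is a line bundle on $Y$ with $2\ch_2(Y)+c_1(L)^2=0$.
\end{enumerate}
If these conditions hold, the fan of $X$ is flag.
\end{theorem}

The equivalence of (a) and (b) is a case of \cite{GMS}, and (c)$\Rightarrow$(b) is a standard computation. What is new is (b)$\Rightarrow$(c), together with flagness.

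\begin{corollary}\label{string}
Every toric manifold of positive dimension with $p_1=0$ is an oriented boundary. Every string toric manifold of positive dimension is a string boundary. In particular its Witten genus vanishes.
\end{corollary}

In the Fano case, the surface singled out in \cite{Sakurai} turns out to be the only building block besides $\CP^1$.

\begin{theorem}\label{fano}
A toric Fano manifold is anomaly-free if and only if it is isomorphic to $(\CP^1)^a\times(\FF_1)^b$ for some $a,b\ge0$. Thus there are exactly $\lfloor n/2\rfloor+1$ of them in dimension $n$.
\end{theorem}

Since $\FF_1$ is not spin, this contains Wiemeler's classification. Outside the Fano case Theorem \ref{main} cannot be iterated, because $Y$ need not be anomaly-free. In fact, when several $\CP^1$ factors are allowed in the fibre, the base is arbitrary up to blowups.

\begin{theorem}\label{universal}
For every complete toric variety $Z$ there are a projective toric manifold $Y$, a birational toric morphism $Y\to Z$, and line bundles $L_1,\dots,L_k$ on $Y$ such that the projective toric manifold
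\[
\PP(\OO\oplus L_1)\times_Y\dots\times_Y\PP(\OO\oplus L_k)
\]
is anomaly-free.
\end{theorem}

\section{Anomaly $2$-form on toric patches: Gorbounov--Malikov--Schechtman and Nekrasov}

In this section the smooth fan $\Sigma$ need not be complete.

\subsection{The obstruction class}

Let $\{U_\sigma\}$ be an affine cover of a smooth variety $X$, with coordinates $\gamma^\sigma$ on $U_\sigma$. Let $g_{\sigma\tau}=\partial\gamma^\tau/\partial\gamma^\sigma$ be the Jacobian matrices, so that $g_{\sigma\rho}=g_{\tau\rho}g_{\sigma\tau}$. Put
\[
\psi^0_{\sigma\tau\rho}=-\tr\bigl(g_{\sigma\tau}^{-1}g_{\tau\rho}^{-1}\,dg_{\tau\rho}\wedge dg_{\sigma\tau}\bigr),
\qquad
W_{\sigma\tau}=\tr\bigl(g_{\sigma\tau}^{-1}dg_{\sigma\tau}\bigr)^3 .
\]
The sign of $\psi^0$ is chosen to agree with \cite{Sakurai}. We use the following result \cite[\S I.3 and Theorem 7.5]{GMS}.

\emph{The variety $X$ is anomaly-free if and only if the \v Cech cocycle $(-\psi^0,\frac13W)$ represents zero in $H^2(X,\Omega^2_X\to\Omega^{3,cl}_X)$.}

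A $1$-cochain of regular $2$-forms $\mu_{\sigma\tau}$ that cancels this cocycle is the antisymmetric $\mu$-term of Nekrasov \cite{N}.

\subsection{Coordinate transformations between toric patches}

We cover $X$ by the affine toric varieties $U_\sigma$ of the maximal cones $\sigma$. For each $\sigma$ choose a basis $w^\sigma_1,\dots,w^\sigma_n$ of $N$ containing the $v_k$ with $k\in\sigma$. Let $u^\sigma_1,\dots,u^\sigma_n$ be the dual basis. For $k\in\sigma$ we write $u^\sigma_k$ for the member dual to $v_k$. The characters $\gamma^\sigma_a=\chi^{u^\sigma_a}$ are coordinates on $U_\sigma$.

Identify $u\in M$ with $d\log\chi^u$. Then $\Lambda^2M_\CC$ is the space of torus-invariant $2$-forms. They are all closed, and such a form $\eta$ is regular on $U_\sigma\cap U_\tau$ exactly when
\begin{equation}\label{regular}
\iota_{v_k}\eta=0\qquad\text{for all }k\in\sigma\cap\tau .
\end{equation}

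Let $\Pi^\sigma_a$ be the projection $v\mapsto\langle u^\sigma_a,v\rangle w^\sigma_a$ of $N_\CC$. Define a matrix of $1$-forms $A_\sigma=\sum_a u^\sigma_a\,\Pi^\sigma_a$, and put
\begin{equation}\label{theta}
\theta_{\sigma\tau}=\tr(A_\sigma\wedge A_\tau)
=\sum_{a,b}\langle u^\sigma_a,w^\tau_b\rangle\langle u^\tau_b,w^\sigma_a\rangle\,u^\sigma_a\wedge u^\tau_b=-\theta_{\tau\sigma}.
\end{equation}

\begin{lemma}\label{cocycle}
We have $W_{\sigma\tau}=0$ and $\psi^0_{\sigma\tau\rho}=\theta_{\sigma\tau}+\theta_{\tau\rho}+\theta_{\rho\sigma}$. For $k\in\sigma\cap\tau$,
\begin{equation}\label{residue}
\iota_{v_k}\theta_{\sigma\tau}=u^\tau_k-u^\sigma_k .
\end{equation}
\end{lemma}

\begin{proof}
On the torus, regard elements of $N_\CC$ as invariant vector fields. Then $\partial/\partial\gamma^\sigma_a=(\gamma^\sigma_a)^{-1}w^\sigma_a$. Let $F_\sigma$ be the matrix with these columns. We have $g_{\sigma\tau}=F_\tau^{-1}F_\sigma$ and $dF_\sigma=-A_\sigma F_\sigma$, and hence
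\[
dg_{\sigma\tau}=F_\tau^{-1}(A_\tau-A_\sigma)F_\sigma .
\]
It follows that
\[
W_{\sigma\tau}=\tr(A_\tau-A_\sigma)^3,\qquad
\psi^0_{\sigma\tau\rho}=-\tr\bigl((A_\rho-A_\tau)\wedge(A_\tau-A_\sigma)\bigr).
\]
Now $A_\sigma\wedge A_\sigma=0$, because $\Pi^\sigma_a\Pi^\sigma_b=0$ for $a\neq b$. Each term in the expansion of $W_{\sigma\tau}$ has two equal factors that are cyclically adjacent, so it vanishes. Expanding $\psi^0$ gives the stated sum.

Finally, contract \eqref{theta} with $v_k$, which belongs to both bases. The result is
\[
\sum_b\langle u^\sigma_k,w^\tau_b\rangle\langle u^\tau_b,v_k\rangle u^\tau_b-\sum_a\langle u^\sigma_a,v_k\rangle\langle u^\tau_k,w^\sigma_a\rangle u^\sigma_a=u^\tau_k-u^\sigma_k.\qedhere
\]
\end{proof}

\subsection{Antisymmetric $\mu$-term for an arbitrary fan}

\begin{proposition}\label{criterion}
For a smooth toric variety $X$, the following are equivalent.
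\begin{enumerate}
\item[(i)] $X$ is anomaly-free.
\item[(ii)] There are $\omega_\sigma\in\Lambda^2M_\CC$ such that each $\mu_{\sigma\tau}=\theta_{\sigma\tau}-\omega_\sigma+\omega_\tau$ is regular on $U_\sigma\cap U_\tau$.
\item[(iii)] There are $\ell_i\in M_\RR$ $(i\in V)$ such that
\begin{equation}\label{ell}
\langle\ell_i,v_i\rangle=1\ \text{ for all }i,\qquad
\langle\ell_i,v_j\rangle+\langle\ell_j,v_i\rangle=0\ \text{ for all edges }\{i,j\}.
\end{equation}
\end{enumerate}
If $X$ is complete, they are also equivalent to $\ch_2(X)=0$.
\end{proposition}

\begin{proof}
Write $\delta$ for the \v Cech coboundary. If (i) holds, then $\psi^0$ is zero in $H^2(X,\Omega^2_X)$. The cover is affine, so $\psi^0=\delta\mu$ for a cochain $\mu$ of regular $2$-forms. Since $\psi^0$ is torus-invariant, we may replace $\mu$ by its weight zero part. Then $\theta-\mu$ is a $1$-cocycle, with constant coefficients $\Lambda^2M_\CC$, on the full simplex whose vertices are the maximal cones. It is therefore a coboundary, which is (ii). Conversely, the forms $\mu_{\sigma\tau}$ in (ii) are closed and regular, and $\delta\mu=\psi^0$. As $W=0$, this gives (i).

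By \eqref{regular} and \eqref{residue}, condition (ii) says that for each $k$ the covector
\[
\ell_k=u^\sigma_k+\iota_{v_k}\omega_\sigma
\]
is the same for all $\sigma\ni k$. These covectors satisfy \eqref{ell} because $\omega_\sigma$ is alternating, and so do their real parts. Conversely, assume (iii). The matrix $\langle\ell_k-u^\sigma_k,v_j\rangle$, with $j,k\in\sigma$, is skew-symmetric. So there is $\omega_\sigma$ with $\iota_{v_k}\omega_\sigma=\ell_k-u^\sigma_k$ for all $k\in\sigma$, and (ii) follows.

Let $X$ be complete. By \eqref{ch2} and the presentation of the cohomology ring, $\ch_2(X)=0$ if and only if there are $\ell_i\in M_\RR$ with
\[
\sum_i x_i^2\equiv\sum_i x_i\sum_j\langle\ell_i,v_j\rangle x_j
\]
in $\RR[x_i:i\in V]$, modulo the monomials $x_ix_j$ of the non-edges. Comparing coefficients gives exactly \eqref{ell}.
\end{proof}

When $\sigma$ has dimension $n$, the form used in the proof is $\omega_\sigma=\frac12\sum_{k\in\sigma}u^\sigma_k\wedge\ell_k$. Thus a solution of \eqref{ell} gives the $\mu$-terms in closed form.

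\section{Witten's and Sakurai's surfaces}

This section only checks the formulas against known cases. Let $X$ be a complete toric surface with rays $v_1,\dots,v_d$ in counterclockwise order, and let $\sigma_k=\{k,k+1\}$. Since $v_{k-1}+v_{k+1}=-(D_k^2)v_k$, evaluating \eqref{residue} on $v_{k+1}$ gives
\[
\theta_{\sigma_{k-1}\sigma_k}=(D_k^2)\,\frac{dx\wedge dy}{xy},
\]
where $x,y$ are positively oriented coordinates on the torus.

Sum $\psi^0$ over a triangulation of the polygon whose vertices are the patches. The contributions of the diagonals cancel, and by Noether's formula the total anomaly is
\begin{equation}\label{surface}
\sum_kD_k^2=12-3d .
\end{equation}
For $d=3,4,5,6$ this equals $3,0,-3,-6$, as found in \cite{Sakurai}. The first value is the anomaly of $\CP^2$ studied in \cite{Witten}. So the anomaly-free complete toric surfaces are the Hirzebruch surfaces.

For $\FF_1$, take the rays $(1,0),(0,1),(-1,-1),(0,-1)$. In units of $dx\wedge dy/xy$, formula \eqref{theta} gives
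\[
\theta_{12}=1,\quad\theta_{23}=0,\quad\theta_{34}=-1,\quad\theta_{41}=0,\quad\theta_{13}=-1,\quad\theta_{24}=1 .
\]
With $(\omega_1,\omega_2,\omega_3,\omega_4)=(0,-1,-1,0)$, the nonzero $\mu$-terms are $\mu_{13}=-2$ and $\mu_{24}=2$. These are the values obtained in \cite{Sakurai}.

\section{Cases of toric manifolds of arbitrary dimension}

In sections 4.1 and 4.2, $X$ is an anomaly-free toric manifold of dimension $n\ge1$, and $(\ell_i)$ is a fixed solution of \eqref{ell}.

\subsection{A quadratic form from the $\mu$-term}

Let $e_i$ $(i\in V)$ be the standard basis of $\RR^V$, and put $\one_I=\sum_{i\in I}e_i$. We write $a\cdot b$ and $|a|$ for the Euclidean product and norm, and $\|a\|=\sum_i|a_i|$. Set
\[
\pi(a)=\sum_ia_iv_i,\qquad \ell(a)=\sum_ia_i\ell_i,
\]
\[
Q(a,b)=\tfrac12\bigl(\langle\ell(a),\pi(b)\rangle+\langle\ell(b),\pi(a)\rangle\bigr),\qquad Q_{ij}=Q(e_i,e_j).
\]
By \eqref{ell}, $Q_{ii}=1$, and $Q_{ij}=0$ on edges. Hence $Q(a,a)=|a|^2$ whenever the support of $a$ is a face.

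We call the elements of $\ker\pi$ \emph{relations}. No nonzero relation is supported on a face. From the definition of $Q$,
\begin{equation}\label{isotropic}
Q(r,r')=0\qquad\text{for all relations }r,r'.
\end{equation}
For a relation $r$ we also have $2Q(r,e_k)=\langle\ell(r),v_k\rangle$. The $v_k$ positively span $N_\RR$, so
\begin{equation}\label{sign}
Q(r,e_k)\le0\ \text{ for all }k\quad\Longrightarrow\quad Q(r,e_k)=0\ \text{ for all }k .
\end{equation}

For $v\in N_\RR$, let $s(v)$ be the unique non-negative vector, supported on a face, with $\pi(s(v))=v$. The map $s$ is continuous, linear on each cone, and integral on $N$.

\begin{lemma}\label{energy}
Let $v,w\in N_\RR$, and put $x(t)=s((1-t)v+tw)$. Then
\[
Q\bigl(s(w)-s(v),\,s(w)-s(v)\bigr)=\int_0^1|x'(t)|^2\,dt .
\]
\end{lemma}

\begin{proof}
The path $x$ is piecewise affine. On each piece, $x'$ is supported on a face and $\pi(x')=w-v$. So $|x'|^2=Q(x',x')=\langle\ell(x'),w-v\rangle$. The integral is therefore $\langle\ell(s(w)-s(v)),w-v\rangle$, which is the left hand side.
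\end{proof}

\begin{proposition}\label{flag}
For every non-edge $\{i,j\}$ we have $Q_{ij}\le-1$. The fan $\Sigma$ is flag.
\end{proposition}

\begin{proof}
Apply Lemma \ref{energy} with $v=v_i$ and $w=v_j$. No face contains both $i$ and $j$, so on each piece at most one of $x_i',x_j'$ is nonzero. The function $x_j-x_i$ runs from $-1$ to $1$. By the Cauchy--Schwarz inequality,
\[
2-2Q_{ij}=\int_0^1|x'|^2\,dt\ge\int_0^1(x_j'-x_i')^2\,dt\ge4 .
\]

Now let $I$ be a set of pairwise adjacent elements, and let $i\in I$. By induction on $|I|$ we may assume that $I\setminus\{i\}$ is a face. Take $v=v_i$ and $w=\sum_{j\in I\setminus\{i\}}v_j$. The vector $s(w)-s(v)$ is supported on $I$, where $Q$ is the Euclidean product. So Lemma \ref{energy} gives $\int|x'|^2=|\int x'|^2$. This forces $x'$ to be constant. Hence $x(\frac12)=\frac12\one_I$, and $I$ is a face.
\end{proof}

Thus $Q$ has the shape of the Tits--Vinberg form of a right-angled Coxeter group, although we use no theory of such groups. Its off-diagonal entries are non-positive, so
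\begin{equation}\label{dominate}
Q(a,b)\le a\cdot b\qquad\text{for non-negative }a,b\in\RR^V.
\end{equation}

\subsection{Opposite rays}

Call $\{i,j\}$ an \emph{opposite pair} if $v_i+v_j=0$. An opposite pair is a non-edge.

\begin{lemma}\label{split}
If $\{i,j\}$ is an opposite pair, then $Q_{ij}=-1$, and both $i$ and $j$ are adjacent to every other element of $V$.
\end{lemma}

\begin{proof}
For the relation $r=e_i+e_j$, equation \eqref{isotropic} gives $Q_{ij}=-1$. Hence $Q(r,e_i)=Q(r,e_j)=0$. For any other $k$ we have $Q(r,e_k)=Q_{ik}+Q_{jk}\le0$. By \eqref{sign}, $Q_{ik}=Q_{jk}=0$. By Proposition \ref{flag}, $\{i,k\}$ and $\{j,k\}$ are edges.
\end{proof}

It remains to find an opposite pair. When $X$ is projective, a theorem of Batyrev \cite{Batyrev} provides a minimal non-face whose generators sum to zero, and by flagness it has two elements. Batyrev's theorem fails for non-projective toric manifolds \cite{FH}. His proof takes a non-negative relation of least degree with respect to an ample divisor. We also take a least relation, but we measure it by $\|\cdot\|$ and let \eqref{isotropic} replace ampleness.

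\begin{proposition}\label{opposite}
The fan $\Sigma$ has an opposite pair.
\end{proposition}

\begin{proof}
For $j\in V$ put $c^j=s(-v_j)$ and $f^j=e_j+c^j$. Then $f^j$ is a nonzero relation with non-negative integer entries. It is not supported on a face, so $c^j_j=0$.

Among all nonzero relations with non-negative integer entries, choose $r$ with $p=\|r\|$ least. Then
\begin{equation}\label{least}
p\le\|c^j\|+1\qquad\text{for all }j .
\end{equation}
From $0=Q(f^j,f^j)=1+2Q(e_j,c^j)+|c^j|^2$ we obtain $Q(f^j,e_j)=\frac12(1-|c^j|^2)$. The equation $Q(f^j,r)=0$ therefore reads
\begin{equation}\label{key}
\tfrac12\,r_j\bigl(|c^j|^2-1\bigr)=Q(f^j,\,r-r_je_j).
\end{equation}

We will use one elementary inequality. For an integer $t\ge1$ and a real number $y\in[0,1]$ we have $(t-1)(2y-t)\le0$, that is, $t(1+2y-t)\le2y$. Suppose that $y_k\in[0,1]$ $(k\in V)$ satisfy $|c^j|^2-1\le2\sum_ky_kc^j_k$. Then $\|c^j\|-1\le\sum_kc^j_k(1+2y_k-c^j_k)$. Together with \eqref{least}, this proves the implication
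\begin{equation}\label{descent}
|c^j|^2-1\le2\sum_ky_kc^j_k\quad\Longrightarrow\quad p\le2+2\sum_{k\in\supp c^j}y_k .
\end{equation}

\smallskip
\emph{Step 1: every entry of $r$ is $0$ or $1$.}
Let $T=r_j$ be the largest entry, and suppose that $T\ge2$. By \eqref{key} and \eqref{dominate}, the hypothesis of \eqref{descent} holds with $y_k=r_k/T$. Since $j\notin\supp c^j$,
\[
p\le2+\frac2T\sum_{k\in\supp c^j}r_k\le2+\frac2T(p-T)=\frac{2p}T\le p .
\]
Equality holds throughout. So $T=2$, and $r-2e_j$ is supported on the face $\supp c^j$. This vector is non-negative and maps to $-2v_j$ under $\pi$, so it equals $2c^j$. Hence $r=2f^j$, which contradicts the choice of $r$.

\smallskip
We may now write $r=\one_I$, with $|I|=p$. Let $F$ be the set of elements of $I$ that are adjacent to all other elements of $I$, and put $J=I\setminus F$. The set $I$ is not a face, so $|J|\ge2$ by flagness. Each element of $J$ forms a non-edge with another element of $J$. Proposition \ref{flag} then gives
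\begin{equation}\label{J}
Q(e_k,\one_J)\le0\qquad\text{for all }k\in V .
\end{equation}

\smallskip
\emph{Step 2: $F$ is empty.}
For $j,k\in F$, draw an arrow $j\to k$ if $c^j_k>0$. There are no loops. We claim that $j\to k$ and $k\to j$ cannot both occur.

Suppose they do. Then $c^j-e_k$ and $c^k-e_j$ are non-negative, are supported on faces, and map to $-v_j-v_k$. So they are the same vector $z$. The sets $\supp z\cup\{k\}$, $\supp z\cup\{j\}$ and $\{j,k\}$ are all faces. By flagness, their union is a face. But it supports the nonzero relation $e_j+e_k+z$. This proves the claim.

Suppose that $F\ne\emptyset$. There are at most $\binom{|F|}2$ arrows, so some $j\in F$ has at most $(|F|-1)/2$ outgoing arrows. For this $j$, \eqref{key}, \eqref{dominate} and \eqref{J} give
\[
\tfrac12\bigl(|c^j|^2-1\bigr)=Q(f^j,\one_{F\setminus\{j\}})+Q(f^j,\one_J)\le\sum_{k\in F}c^j_k .
\]
Apply \eqref{descent} with $y=\one_F$. We get $p\le2+(|F|-1)=|F|+1$. This contradicts $p=|F|+|J|\ge|F|+2$.

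\smallskip
\emph{Step 3: conclusion.}
Now $r=\one_J$. By \eqref{J} and \eqref{sign}, $Q(r,e_k)=0$ for all $k$. Choose a non-edge $\{i,j\}\subset J$.

The equations $Q(r,e_i)=Q(r,e_j)=0$ and Proposition \ref{flag} show that $Q_{ij}=-1$, and that $Q_{ik}=Q_{jk}=0$ for every other $k\in J$. For $k\notin J$, the equation $Q(r,e_k)=0$ is a sum of non-positive terms, so again $Q_{ik}=Q_{jk}=0$. Thus $e_i+e_j$ lies in the kernel of $Q$.

Put $a=s(v_i+v_j)$. Then $a-e_i-e_j$ is a relation, and so
\[
0=Q(a-e_i-e_j,\,a-e_i-e_j)=Q(a,a)=|a|^2 .
\]
Hence $a=0$, that is, $v_i+v_j=0$.
\end{proof}

\subsection{The $\CP^1$-bundle and the Witten genus}

We first recall the Chern character of a split $\CP^1$-bundle $\varpi\colon X=\PP(\OO\oplus L)\to Y$; compare \cite{dJS}. The two disjoint sections $D_+$ and $D_-$ satisfy $D_+D_-=0$ and $D_+-D_-=\pm\varpi^*c_1(L)$. The relative tangent bundle has first Chern class $D_++D_-$, whose square is therefore $\varpi^*c_1(L)^2$. Hence
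\begin{equation}\label{bundle}
2\ch_2(X)=\varpi^*\bigl(2\ch_2(Y)+c_1(L)^2\bigr).
\end{equation}
The map $\varpi^*$ is injective with any coefficients, because $\varpi$ has a section.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{criterion} gives (a)$\Leftrightarrow$(b), and \eqref{bundle} gives (c)$\Rightarrow$(b). Assume (a). The fan is flag by Proposition \ref{flag}, and it has an opposite pair $\{i,j\}$ by Proposition \ref{opposite}.

By Lemma \ref{split} and flagness, the faces are exactly the sets $\tau$, $\tau\cup\{i\}$ and $\tau\cup\{j\}$, where $\tau$ runs over the faces disjoint from $\{i,j\}$. The images of these $\tau$ in $N/\ZZ v_i$ form the fan of the toric manifold $Y=D_i$. Choose a splitting $N=(N/\ZZ v_i)\oplus\ZZ v_i$. The cones $\tau$ then form the graph of an integral piecewise linear function on the fan of $Y$. Let $L$ be the line bundle defined by this function. Then $\Sigma$ is the fan of $\PP(\OO\oplus L)$ \cite[\S7.3]{CLS}. Finally, (b) and \eqref{bundle} give $2\ch_2(Y)+c_1(L)^2=0$.
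\end{proof}

\begin{proof}[Proof of Corollary \ref{string}]
By Theorem \ref{main}, $X$ is the sphere bundle of the oriented rank $3$ real bundle $L\oplus\RR$ over $Y$. So $X$ bounds the disc bundle $E$, which is oriented. This last step is the one used for Bott manifolds in \cite{Wiemeler}.

The manifold $E$ is homotopy equivalent to $Y$. So its integral cohomology is torsion-free, and restriction from $E$ to $X$ is injective with any coefficients. If $X$ is string, it follows that $w_2(E)=0$ and $p_1(E)=0$, and hence $\frac12p_1(E)=0$. Thus $E$ is string.

The string structure of the oriented manifold $X$ is unique, since $H^1(X,\ZZ/2)=0$ and $H^3(X,\ZZ)=0$. It is therefore the one induced from $E$. The Witten genus is a bordism invariant, so it vanishes on $X$.
\end{proof}

Both conclusions of Theorem \ref{main} depend on having a fan. Shen \cite{Shen} constructs string quasitoric manifolds that are not of bundle type. He also obtains string quasitoric manifolds over connected sums of polytopes, and these polytopes are not flag.

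\subsection{Anomaly cancellation for threefolds}

\begin{corollary}\label{three}
The anomaly-free toric manifolds of dimension $3$ are exactly the bundles $\PP(\OO_S\oplus L)$, where $S$ is a smooth complete toric surface with $d$ rays and $L^2=3(d-4)$. Every such surface other than $\CP^2$ occurs as a base.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{main} combined with \eqref{surface}. On $\CP^2$ the equation $L^2=-3$ has no solution. If $d=4$, take $L=\OO$.

If $d\ge5$, then $S$ maps birationally onto a one point blowup of some Hirzebruch surface $\FF_a$ \cite[\S10.4]{CLS}. Let $C,f,e$ be the pullbacks to $S$ of the section with $C^2=-a$, the fibre, and the exceptional curve. For $t\in\ZZ$ and $\epsilon\in\{0,1\}$ we have $(C+tf+\epsilon e)^2=-a+2t-\epsilon$. This takes every integer value.
\end{proof}

For example, let $S$ be the three point blowup of $\CP^2$, which has the largest anomaly among the surfaces of \cite{Sakurai}. Here $K_S^2=6=3(6-4)$, so $\PP(\OO\oplus K_S)$ is anomaly-free. Its first Chern class is twice the class of one of the two sections, so it is also string. It has Picard number $5$, and so it is not a Bott manifold.

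\subsection{Anomaly cancellation for Fano manifolds}

\begin{proof}[Proof of Theorem \ref{fano}]
The second Chern character is additive on products, and it vanishes for $\CP^1$ and $\FF_1$. So the listed manifolds are anomaly-free.

Conversely, let $X$ be an anomaly-free toric Fano manifold. Ampleness of $-K_X$ means that $v\mapsto\|s(v)\|$ is strictly convex with respect to $\Sigma$ \cite[\S6.1]{CLS}. Hence $\|s(v_i+v_j)\|<2$ for every non-edge $\{i,j\}$. So a non-edge is either an opposite pair, or satisfies $v_i+v_j=v_k$ for some $k\notin\{i,j\}$. In the second case we call it \emph{twisted}, with \emph{target} $k$. For an edge $\{i,j\}$, the sum $v_i+v_j$ is primitive. Consequently:
\begin{equation}\label{primitive}
\text{for }i\ne j,\text{ the vector }v_i+v_j\text{ is zero or primitive.}
\end{equation}

\smallskip
\emph{Step 1: if $\{i,j\}$ is twisted with target $k$, then $\{i,k\}$ and $\{j,k\}$ are edges, and $Q_{ij}=-\frac32$.}
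Suppose that $\{i,k\}$ is a non-edge. Then $2v_i+v_j$ is $0$ or some $v_l$. The first case is impossible because $v_j$ is primitive. In the second case $l\ne j$ and $v_j+v_l=2v_k$, contrary to \eqref{primitive}. The same argument applies to $\{j,k\}$. Now \eqref{isotropic}, applied to $e_i+e_j-e_k$, gives $3+2Q_{ij}=0$.

\smallskip
\emph{Step 2: each $i\in V$ lies in exactly one non-edge.}
If $i$ lay in none, then by flagness the nonzero relation $e_i+s(-v_i)$ would be supported on a face. So $i$ lies in at least one.

Suppose that $\{i,j\}$ and $\{i,h\}$ are distinct non-edges. By Lemma \ref{split}, an opposite pair meets no other non-edge. So both are twisted, with targets $k$ and $l$ say, and none of $i,j,h$ belongs to an opposite pair. We have $k\neq l$ because $j\ne h$. By Step 1, $j\ne l$ and $h\ne k$. The relations
\[
r=e_i+e_j-e_k,\qquad r'=e_i+e_h-e_l
\]
therefore satisfy $r\cdot r'=1$.

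The set $\{k,l\}$ is not an opposite pair, since otherwise $v_j+v_h=-2v_i$, contrary to \eqref{primitive}. So each off-diagonal entry of $Q$ occurring in $Q(r,r')$ is $0$ or $-\frac32$. Hence $Q(r,r')\in1+\frac32\ZZ$. This set does not contain $0$, which contradicts \eqref{isotropic}.

\smallskip
\emph{Step 3: the targets.}
By Step 2, the non-edges partition $V$ into pairs, and $Q$ is block diagonal for this partition. For a twisted pair $P$ with target $k(P)$, let $r_P=\one_P-e_{k(P)}$ be its relation. For $i\in P$ we have $Q(\one_P,e_i)=-\frac12$.

If $k(P)$ lay in a twisted pair $P'$, then $P'\neq P$ and
\[
Q(r_P,r_{P'})=-Q(e_{k(P)},\one_{P'})-Q(\one_P,e_{k(P')})\ge\tfrac12 .
\]
This contradicts \eqref{isotropic}. So every target lies in an opposite pair.

If two distinct twisted pairs $P,P'$ had their targets in the same opposite pair, then
\[
Q(r_P,r_{P'})=Q(e_{k(P)},e_{k(P')})=\pm1,
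\]
which is again impossible.

\smallskip
Thus $V$ splits into groups of two kinds. A group is either a single opposite pair, or consists of four elements $i,j,k,k'$ with
\[
v_k+v_{k'}=0,\qquad v_i+v_j=v_k .
\]
By flagness, the maximal faces are obtained by choosing one element from each pair. Each such choice gives a basis of $N$. So $N$ is the direct sum of the sublattices spanned by the groups, and $\Sigma$ is the product of the corresponding fans. A group of the first kind gives $\CP^1$, and a group of the second kind gives $\FF_1$.

The number of factors $\FF_1$ is determined by $X$. For instance, $(-K_X)^n=2^n\,n!$ for all these products, but the rank of the quadratic relations does not distinguish them either, so we count instead the extremal rays of the Mori cone whose contraction is birational: there are exactly $b$. This gives $\lfloor n/2\rfloor+1$ isomorphism classes.
\end{proof}

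\subsection{Anomaly cancellation after blowups}

\begin{proof}[Proof of Theorem \ref{universal}]
For a toric manifold $Y$, regard elements of $\operatorname{Sym}^2H^2(Y,\QQ)$ as quadratic forms on $H_2(Y,\RR)$. Call $Y$ \emph{definite} if the kernel of the cup product $\operatorname{Sym}^2H^2(Y,\QQ)\to H^4(Y,\QQ)$ contains a positive definite form $q$. The variety $(\CP^1)^n$ is definite: take the sum of the squares of the standard generators.

Let $Y$ be definite, and let $Y'$ be its blowup along a nonempty intersection $D_i\cap D_j$, with exceptional divisor $e$. We use the same letters for classes on $Y$ and their pullbacks. The strict transforms of $D_i$ and $D_j$ are disjoint, so $q'=(D_i-e)(D_j-e)$ lies in the kernel of the cup product of $Y'$.

On $H_2(Y',\RR)$ the form $q$ is positive semidefinite. Its null space is spanned by the class of a contracted line, and $q'$ takes the value $1$ on that class. So $tq+q'$ is positive definite for large $t$, and $Y'$ is definite.

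By Lemma \ref{subdivide}, a sequence of such blowups of $(\CP^1)^n$ produces a fan that refines the fan of $Z$. We thus obtain a definite projective toric manifold $Y$ with a birational toric morphism to $Z$.

Let $q$ be a positive definite form in the kernel for this $Y$, and put $P=\sum_iD_i^2\in\operatorname{Sym}^2H^2(Y,\QQ)$. For a large integer $t$, the rational form $tq-P$ is positive definite. Diagonalize it over $\QQ$ and clear denominators. This gives an integer $\nu\ge1$ such that $\nu(tq-P)$ is a sum of squares of integral classes, with repetitions allowed. Then
\[
\nu tq-P=\nu(tq-P)+(\nu-1)P
\]
is also such a sum, say $\sum_{a=1}^kc_1(L_a)^2$. Passing to $H^4(Y,\QQ)$ gives
\[
2\ch_2(Y)+\sum_{a=1}^kc_1(L_a)^2=0 .
\]
Every line bundle on $Y$ comes from an invariant divisor, so the fibre product of the $\PP(\OO\oplus L_a)$ is a projective toric manifold. Applying \eqref{bundle} $k$ times shows that its second Chern character vanishes.
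\end{proof}

\section{Conclusion and future direction}

On a toric manifold, a $\mu$-term that cancels the anomaly gives a quadratic form that is Euclidean on the cones and vanishes on the relations among the rays. Such a form forces the fan to be flag and to contain an opposite pair. The cancellation on $\FF_1$ found in \cite{Sakurai} is therefore an instance of a general rule: an anomaly-free toric manifold is always a $\CP^1$-bundle whose twisting cancels the anomaly of the base.

We have made the resulting list explicit for Fano manifolds of every dimension and for all threefolds. In higher dimensions, Theorem \ref{main} reduces the list to the equation $c_1(L)^2=-2\ch_2(Y)$, whose solutions we have not enumerated. Theorem \ref{universal} shows that the fans involved can be arbitrarily complicated.

Two questions remain open here. The first is to compute the cohomology of the sheaf of chiral differential operators on these manifolds, as a vertex algebra, starting with $\FF_1$. The second is whether the Witten genus vanishes for all string quasitoric manifolds. Equations \eqref{ell} still make sense there, but Lemma \ref{energy} uses that the cones tile $N_\RR$.

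\appendix

\section{Subdividing toric diagrams by blowups}

The following lemma is due to De Concini and Procesi \cite{DP}. We include a proof for completeness. Blowing up $D_i\cap D_j$ subdivides the edge $\{i,j\}$ by the new ray $v_i+v_j$.

\begin{lemma}\label{subdivide}
Let $\Sigma$ and $\Sigma'$ be complete fans in $N_\RR$, with $\Sigma$ smooth. Finitely many edge subdivisions turn $\Sigma$ into a refinement of $\Sigma'$.
\end{lemma}

\begin{proof}
Fix $u\in M$. Call an edge $\{i,j\}$ \emph{crossing} if $\langle u,v_i\rangle>0>\langle u,v_j\rangle$, and give it the weight $\langle u,v_i-v_j\rangle$. Subdivide a crossing edge $\{i,j\}$ of the largest weight $w$, and put $v=v_i+v_j$.

All new edges contain the new ray. If $\langle u,v\rangle=0$, none of them is crossing. Suppose that $\langle u,v\rangle>0$, and that the new edge joining $v$ to $v_h$ is crossing. Then $\{i,h\}$ was a crossing edge before the subdivision, and
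\[
\langle u,v-v_h\rangle<\langle u,v_i-v_h\rangle\le w .
\]
The case $\langle u,v\rangle<0$ is symmetric. So the number of crossing edges of weight $w$ drops by one, and no larger weight appears. After finitely many steps there is no crossing edge, and every cone lies on one side of $u^\perp$. Further subdivisions preserve this property.

Carry this out for each hyperplane spanned by a cone of $\Sigma'$ of codimension one. Each maximal cone of the resulting fan lies in a closed chamber of this hyperplane arrangement, and hence in a cone of $\Sigma'$.
\end{proof}

\end{document}
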